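# Positively curved surfaces in the three-sphere: a counterexample to Andrews' theorem, and a short proof of a corrected version

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Andrews' ICM address [1] asserts that a certain curvature flow takes every immersed sphere of nonnegative intrinsic curvature in $S^3$ to a great sphere or a round point. It cannot be proved at full strength, because it is false. We give an explicit counterexample, and we show that no other orientation-independent parabolic speed repairs the statement. We then give a short proof of a corrected theorem with the original hypothesis, in which the false finite-time alternative is replaced by continuation as a wave front.

## 1. Results

Let $x:S^2\to S^3\subset\mathbb R^4$ be an immersion with unit normal $\nu$. Its principal curvatures $\kappa_1\ge\kappa_2$ are the eigenvalues of $d\nu$, and its intrinsic curvature is $K=1+\kappa_1\kappa_2$. We consider flows
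$$\langle\partial_tx,\nu\rangle=-F(\kappa_1,\kappa_2).\tag{1}$$
Put $\theta_j=\arctan\kappa_j$ and $\Theta=\theta_1+\theta_2$. The speed of [1, §5.4] is
$$F_A=\begin{cases}\Theta,&\kappa_1\kappa_2\le1,\\ \frac\pi4(1+\kappa_1\kappa_2)\operatorname{sgn}(\kappa_1+\kappa_2),&\kappa_1\kappa_2\ge1.\end{cases}$$
The sign factor is not printed there, but it is forced by the statement that the speed is Lipschitz and monotone.

**Assertion** [1, Theorem 1]. *If $K\ge0$ initially, this flow has $K>0$ for $t>0$ and preserves embeddedness. It converges either to a great sphere in infinite time, or to a point with spherical limiting shape in finite time.*

### Previous work

The argument in [1] is a sketch. It rests on a pinching estimate stated without proof and on regularity theory for non-concave equations, later supplied in [2]. The assertion is quoted in later work, for example [5]. I know of no complete proof or earlier counterexample.

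Huisken [6] proved the corresponding dichotomy for mean curvature flow under the stronger hypothesis $|A|^2<\frac34H^2+\frac43$. Strictly convex surfaces contract to round points under many flows [4, 5, 8].

Andrews identified the speed $\Theta$ and its role in preserving $K\ge0$. He also observed that it moves the Gauss image in $S^2\times S^2$ by mean curvature. Wang [11] proved long-time existence and convergence of that mean curvature flow for graphs of area-preserving diffeomorphisms.

### The assertion is false

On the hemisphere $x_3>0$, use the gnomonic coordinates $\xi=(x_1,x_2)/x_3$ and $\zeta=x_4/x_3$.

**Theorem A.** *For small $\varepsilon>0$, the surface*
$$M_0=\{\varepsilon^6|\xi|^2+(\zeta+\varepsilon|\xi|^2)^2=\varepsilon^{10}\}$$
*is a smooth embedded sphere with $K>0$. Any solution $(M_t)_{0\le t<T}$ of (1) with speed $F_A$ starting at $M_0$ has $T<4\varepsilon^6$ and $\inf_t\operatorname{diam}M_t>0$.*

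Call a speed $F$ on $\Gamma=\{1+\kappa_1\kappa_2\ge0\}$ *admissible* if:

- it is symmetric, odd and locally Lipschitz;
- $F(\kappa)\le F(\kappa')$ whenever $\kappa_j\le\kappa_j'$ for both $j$;
- near $(0,0)$ it is smooth with positive partial derivatives.

Oddness means that (1) does not depend on the choice of normal. The speed $F_A$ is admissible, as is every smooth, symmetric, odd, strictly parabolic speed.

**Theorem B.** *For every admissible speed there is a smooth embedded sphere with $K>0$ from which no solution with $K\ge0$ exists for all time or converges to a point.*

### The corrected theorem

For orthonormal maps $x,\nu:S^2\to\mathbb R^4$ with $\langle dx,\nu\rangle=0$, define the parallel pair by
$$x^s+i\nu^s=e^{-is}(x+i\nu).$$
A *front* is such a smooth pair together with continuous functions $\theta_1\ge\theta_2$ having the following property. Near each point, for some constant $s$, the map $x^s$ is an immersion with $\arctan\kappa_j^s=\theta_j-s$. Every immersion is a front.

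**Theorem C.** *Let $x_0:S^2\to S^3$ be a smooth immersion with $K\ge0$. Let $x_t$, $0\le t<T$, be the maximal smooth solution of (1) with speed $\Theta$.*

1. *For $t>0$ we have $K>0$, and $e^{2t}\max(\kappa_1-\kappa_2)/K$ is nonincreasing.*
2. *If $x_0$ is an embedding, so is every $x_t$.*
3. *If $T=\infty$, then $x_t$ converges to a great sphere.*
4. *In every case the solution extends smoothly to $[0,\infty)$ as a flow of fronts, with $\theta_1-\theta_2<\pi/2$ for $t>0$. For a suitable function $s(t)$, the parallel surfaces $x_t^{s(t)}$ converge to a great sphere.*

*Convergence is exponential in $C^\infty$, after reparametrisation.*

### What is new

Theorems A and B are new. Parts 1–3 of Theorem C are the corresponding claims of [1], for the speed $\Theta$. When $K>0$, part 4 is essentially Wang's theorem read through the Gauss map.

What is new in Theorem C is the proof. It uses no result of [1], [2] or [11]. It needs neither non-concave regularity theory nor the blow-up analysis and White's regularity theorem used in [11]. Instead, it passes locally to a convex parallel surface, where the equation is concave. This adapts the Lewy–Yuan rotation [12]; compare [9]. The idea of first applying the Krylov–Safonov estimate to the speed appears in [2, 10].

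I do not decide Theorems 2 and 3 of [1], which involve orientation-dependent speeds and the topology of the space of positively curved spheres.

## 2. Proof of Theorem A

In §§2–3, solutions are classical: they are locally graphs of functions that are $C^2$ in space and $C^1$ in time. This includes the $C^{2,\alpha}$ solutions of [1]. Time derivatives of maxima and minima are understood almost everywhere.

Such solutions are unique up to reparametrisation. Indeed, write two of them as normal graphs $u,\tilde u$ over one smooth surface. At a positive spatial maximum of $u-\tilde u$ we have $\theta_j\ge\tilde\theta_j-C(u-\tilde u)$. Monotonicity and the Lipschitz bound then give $\partial_t(u-\tilde u)\le C(u-\tilde u)$. This also works for speeds defined only on $\Gamma$, since lowering both angles by the same small amount preserves $\Gamma$.

Hence a sphere of revolution about the axis $x_1=x_2=0$ remains one, with its two poles on the axis.

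In gnomonic coordinates, planes are totally geodesic. The spherical and Euclidean second fundamental forms of a surface are positive multiples of each other.

**The initial surface.** The surface $M_0$ is the image of the fixed embedded sphere
$$N=\{|\xi|^2+(\zeta+|\xi|^2)^2=1\}$$
under $(\xi,\zeta)\mapsto(\varepsilon^2\xi,\varepsilon^5\zeta)$.

Both Euclidean principal curvatures of $N$ equal $1$ along $|\xi|=1$. So $N$ has positive Gauss curvature where $|\xi|>b$, for some $b<1$. This property is affinely invariant, so $K>1$ on the corresponding part of $M_0$. The rest of $M_0$ consists of two graphs of $C^2$ norm $O(\varepsilon)$, on which $K=1+O(\varepsilon^2)$. Thus $K>0$ everywhere.

The lower face of $N$ is $\zeta=-|\xi|^2-\sqrt{1-|\xi|^2}$. It has height $-1$ on the axis and minimum height $-5/4$, so it has a dimple. With $v=\zeta+\varepsilon|\xi|^2$, we get
$$\min_{M_0}v=-\varepsilon^5,\qquad\min_{M_0}\zeta=-\tfrac54\varepsilon^5.$$
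We show that the flow ends before the dimple can disappear.

**The lifetime is short.** Let $R(t)$ be the largest spherical distance from the origin to a point of $M_t$. Then $R(0)\le2\varepsilon^2$. At a farthest point, with the outward normal, $\kappa_j\ge\cot R>1$. Hence
$$R'\le-\frac{\pi}{4\sin^2R}\le-\frac{\pi}{4R^2},\qquad\text{so}\qquad T\le\frac{4}{3\pi}(2\varepsilon^2)^3<4\varepsilon^6.$$
Also $M_t$ stays in the ball of radius $2\varepsilon^2$. In that ball, the ambient gradients of $v$ and $\zeta$ have length $1+o(1)$, and the ambient Hessian of $v$ is $O(\varepsilon)$.

**The poles cannot descend far.** At a minimum of $v$ on $M_t$, choose $\nu=-\nabla v/|\nabla v|$. Then $\kappa_j\ge-C\varepsilon\ge-1$, so $F_A\ge-\pi/2$ and
$$\partial_tv=F_A|\nabla v|\ge-2.$$
Since $v=\zeta$ on the axis,
$$\zeta\ge-\varepsilon^5-2t\quad\text{at every point of $M_t$ on the axis.}\tag{2}$$

**The lowest point cannot rise far.** Let $m(t)=\min_{M_t}\zeta$. As long as $m(t)<-\varepsilon^5-2t$, every lowest point is off the axis, by (2).

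By symmetry, $M_t$ is then tangent to the totally geodesic plane $\zeta=m(t)$ along a circle through that point. One principal curvature therefore vanishes there. So $|F_A|<\pi/2$, however large the other principal curvature is, and $m'\le2$.

For small $\varepsilon$ we have $4T<\varepsilon^5/8$. The condition $m(t)<-\varepsilon^5-2t$ therefore persists, and
$$m(t)\le-\tfrac54\varepsilon^5+2t\qquad(0\le t<T).$$
Together with (2), this shows that $\zeta$ oscillates on $M_t$ by at least $\frac14\varepsilon^5-4t\ge\frac18\varepsilon^5$. The diameter is therefore bounded below. ∎

## 3. Proof of Theorem B

Use the coordinates
$$x=(\sin\rho\cos\phi,\ \sin\rho\sin\phi,\ \cos\rho\cos z,\ \cos\rho\sin z).$$
The metric is $d\rho^2+\sin^2\!\rho\,d\phi^2+\cos^2\!\rho\,dz^2$, and $\zeta=\tan z$.

The following lemma says that a thin surface of revolution with $K\ge0$ cannot have a sloping edge.

**Lemma.** *Let $0<\rho_1<\pi/2$, and let $g$ be smooth on $[0,\rho_1]$ with $g'(\rho_1)>0$. There is $\sigma>0$ such that no $C^2$ immersed sphere of revolution with $K\ge0$ and $\max\rho=\rho_1$ lies in $\{|z-g(\rho)|\le\sigma\}$.*

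*Proof.* Put $c=g'(\rho_1)/3$. Choose $\rho_0<\rho_1$ so close to $\rho_1$ that $g'\ge2c$ on $[\rho_0,\rho_1]$ and
$$\frac{\cos\rho_0}{\sqrt{1+c^2\cos^2\rho_1}}<\cos\rho_1.$$
Let $\sigma=c(\rho_1-\rho_0)/2$, and suppose that such a sphere exists.

Parametrise its profile by arclength and put $r=\sin\rho$. Since $K=-r''/r$, the function $r$ is concave. So the profile crosses $\rho_0<\rho<\rho_1$ twice, first with $\rho'>0$ and then with $\rho'<0$.

By the mean value theorem, each crossing contains a point where $dz/d\rho\ge c$. At these two points $z'$ has opposite signs, and
$$|r'|=\frac{\cos\rho}{\sqrt{1+\cos^2\!\rho\,(dz/d\rho)^2}}<\cos\rho_1.$$
Between them lies a point with $z'=0$, where $|r'|=\cos\rho\ge\cos\rho_1$. This contradicts the monotonicity of $r'$. ∎

**The initial surface.** Fix a smooth radial function $w(\xi)\le0$ that is not identically zero, is supported in $|\xi|<\frac12$, and is small in $C^2$. For small $\eta>0$ let
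$$M_0=\{|\xi|^2+\eta^{-2}(\zeta-w(\xi))^2=1\}.$$
Over $|\xi|\ge\frac12$ this is part of an ellipsoid. Over $|\xi|\le\frac12$ it consists of two graphs of small $C^2$ norm. So it is an embedded sphere with $K>0$. Let $(M_t)_{0\le t<T}$ be a solution with $K\ge0$.

Extend the graph $\zeta=w(\xi)$ by the rest of the equator $E=\{x_4=0\}$ to a closed surface $\Sigma$. Write $\Sigma$ as a graph $\ell=f_0$ over $E$, where $\ell$ is latitude.

**The lifetime is short.** Lower $f_0$ slightly somewhere in the hemisphere $x_3<0$, obtaining a smooth function $\tilde f_0\le f_0$. Both graphs have small curvature. They therefore have smooth evolutions $f_t,\tilde f_t$ with small curvature on an interval $[0,\tau_0]$ independent of $\eta$. By the strong maximum principle,
$$\tilde f_t<f_t\qquad(0<t\le\tau_0).\tag{3}$$

For a large constant $C$ and all small $\eta$, the function $f_t-2\eta e^{Ct}$ is a strict subsolution of the graph equation, and $\tilde f_t+2\eta e^{Ct}$ is a strict supersolution. Consequently
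$$f_t-2\eta e^{Ct}<\ell<\tilde f_t+2\eta e^{Ct}\quad\text{on }M_t,\qquad t<T,\ t\le\tau_0.\tag{4}$$
Indeed, (4) holds at $t=0$. At a first contact, oddness lets us orient $M_t$ like the barrier, and monotonicity of $F$ gives a contradiction.

Fix any $\tau\in(0,\tau_0]$. By (3), the region in (4) is empty at $t=\tau$ once $\eta$ is small. Thus $T\le\tau$. By (4), every $M_t$ also lies within distance $C'(\tau+\eta)$ of $\Sigma$.

**There is no convergence to a point.** The set $\Sigma\cap\{\rho\le\pi/6\}$ has two components, one near $z=0$ and one at $z=\pi$. The first is a graph $z=g(\rho)$ with $g'(\rho_1)>0$ for some $\rho_1\in(0,\pi/6)$. Take $\sigma$ from the lemma. Then choose $\tau$ small, and finally $\eta$ small.

Suppose $M_t$ converges to a point. By symmetry this point lies on the axis. Since $M_0$ reaches $\rho=\pi/4$, there is a time at which $\max_{M_t}\rho=\rho_1$.

The poles stay near $z=0$ by continuity. By connectedness, this $M_t$ lies near the first component, and hence in $\{|z-g(\rho)|\le\sigma\}$. This contradicts the lemma. ∎

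## 4. Proof of Theorem C

We use short-time existence for strictly parabolic equations, maximum principles, interpolation, and three standard theorems.

- **Krylov–Safonov** [7]. A solution of a linear uniformly parabolic equation with bounded coefficients satisfies an interior Hölder estimate in terms of its supremum.
- **Evans–Krylov, with Schauder estimates** [7]. Suppose $u_t=\mathcal F(D^2u,Du,u,\xi)$, where $\mathcal F$ is smooth, uniformly elliptic and concave in $D^2u$ on a convex set containing the values of its arguments. Then bounds on $u,Du,D^2u$ give interior bounds on all derivatives.
- **Legendrian neighbourhood theorem** [3, §2.5]. A closed Legendrian submanifold has a neighbourhood contactomorphic to a neighbourhood of the zero section of its 1-jet bundle.

### Step 1. One identity

Put $\delta=\theta_1-\theta_2$, $D=\kappa_1-\kappa_2$ and $c_j=1+\kappa_j^2$. Then
$$K=\sqrt{c_1c_2}\cos\delta,\qquad D=\sqrt{c_1c_2}\sin\delta.$$
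Commas denote covariant derivatives in a principal orthonormal frame. Let
$$\Lambda u=u_{,11}/c_1+u_{,22}/c_2.$$
The coefficient matrix of $\Lambda$ is the inverse of the metric $\hat g=|dx|^2+|d\nu|^2$.

A normal variation $-u\nu$ changes $\kappa_j$ at the rate $u_{,jj}+c_ju$, and so changes $\Theta$ at the rate $\Lambda u+2u$. In the parametrisation $\partial_tx=-\Theta\nu$, therefore,
$$\partial_t\Theta=\Lambda\Theta+2\Theta,\qquad\partial_t\delta=\Theta_{,11}/c_1-\Theta_{,22}/c_2.\tag{5}$$
The second equation, and the rest of this step, hold away from umbilics.

Let $h$ be the second fundamental form. The formula for second derivatives of eigenvalues and the Codazzi equations give
$$\kappa_{2,11}=h_{22,11}-\frac{2\kappa_{2,1}^2}{D},\qquad\kappa_{1,22}=h_{11,22}+\frac{2\kappa_{1,2}^2}{D}.$$
The Codazzi and Ricci identities give $h_{22,11}-h_{11,22}=-KD$, as in Hilbert's classical lemma.

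Now substitute $\kappa_{j,k}=c_j\theta_{j,k}$ and $\kappa_{j,kk}=c_j(\theta_{j,kk}+2\kappa_j\theta_{j,k}^2)$. Using $c_2+\kappa_2D=c_1-\kappa_1D=K$, we obtain
$$\frac{\theta_{2,11}}{c_1}-\frac{\theta_{1,22}}{c_2}=-\sin\delta\cos\delta-2Q\cot\delta,\qquad Q:=\frac{\theta_{2,1}^2}{c_1}+\frac{\theta_{1,2}^2}{c_2}\ge0.$$
Since $\Theta=\delta+2\theta_2=2\theta_1-\delta$, the second equation in (5) becomes
$$\partial_t\delta=\Lambda\delta-\sin2\delta-4Q\cot\delta.\tag{6}$$

### Step 2. Parts 1 and 2

Let $u=\pi/2-\delta$. Where $|u|\le\pi/4$, equation (6) reads $\partial_tu=\Lambda u+qu$, with $q$ bounded on compact time intervals. So $u\ge0$ is preserved.

By the strong maximum principle, the zero set of $u(\cdot,t)$ is open for $t>0$. It is also closed. It is not all of $S^2$, because $\int K=4\pi$. Hence it is empty, and $K>0$.

At a positive spatial maximum of $\delta$, equation (6) now gives $\partial_t\tan\delta\le-2\tan\delta$. Since $\tan\delta=D/K$, this proves part 1.

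At a first time of self-intersection, two sheets would meet tangentially. Nearby they are graphs over a common disc, and they are disjoint at earlier times. They solve the same parabolic equation, because $\Theta$ is odd. This contradicts the strong maximum principle and proves part 2.

### Step 3. Fronts and the Gauss map

Let $E_j\in\mathbb R^4$ be the unit principal vectors. On the corresponding $\hat g$-unit tangent vectors $X_j$ we have
$$d(x+i\nu)(X_j)=e^{i\theta_j}E_j.$$
So passing to $x^s$ subtracts $s$ from both angles and preserves $\hat g$ and $\delta$. If $s$ depends on time, it also adds $s'$ to the normal velocity.

It follows that the *shift* $x\mapsto x^{s(t)}$, with $s(t)=s_0e^{2t}$, takes solutions to solutions. Every flow of fronts is thus locally a shift of a flow of immersions. In particular, the maximum principle for (6) applies to fronts.

Identify $\mathbb R^4$ with the quaternions. The Gauss map $\gamma=\bar x\nu$ takes values in the unit imaginary quaternions, and it is unchanged on passing to $x^s$. With $\epsilon_j=\bar xE_j$,
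$$d\gamma(X_j)=\cos\theta_j\,\gamma\epsilon_j+\sin\theta_j\,\epsilon_j.$$
Multiplication by $\gamma$ rotates $\gamma^\perp$ by a right angle. So these are unit vectors with inner product $\pm\sin\delta$.

When $\delta<\pi/2$, the map $\gamma:S^2\to S^2$ is therefore a local diffeomorphism, and hence a diffeomorphism. If we parametrise by $\gamma$, the tensor $a=\hat g^{-1}$ has eigenvalues $1\pm\sin\delta$ with respect to the round metric.

The flow can be started from any front with $\delta<\pi/2$. Indeed, $(x,\nu)$ is then an embedded Legendrian sphere for the contact form $\langle dx,\nu\rangle$. Nearby Legendrian spheres are 1-jets of functions $u$, and the flow takes the form $\lambda u_t=-\Theta[u]$. Here $\lambda>0$ depends on the 1-jet of $u$, and $\Theta[u]$ on the 2-jet. By the variation formula preceding (5), the linearised equation has principal part $\partial_t-\hat g^{ij}\partial_i\partial_j$. So there is a unique smooth solution for a short time.

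Fix $t_1\in(0,T)$, and let $[t_1,T^*)$ be the maximal interval of existence as a flow of fronts. By (6), on this interval
$$\delta\le\delta_0<\pi/2,\qquad\delta\le Ce^{-2t}.\tag{7}$$
From now on we parametrise by $\gamma$, and $\bar\nabla$ denotes the round connection. We claim that
$$\partial_t\Theta=a^{ij}\bar\nabla_i\bar\nabla_j\Theta+2\Theta.\tag{8}$$

In this parametrisation, the operator $\partial_t-\Lambda-2$ of (5) has the form
$$\partial_t-a^{ij}\bar\nabla_i\bar\nabla_j-b^i\bar\nabla_i-2$$
for some vector field $b$. Since the flow is invariant under isometries, this operator annihilates normal components of Killing fields.

For imaginary $v$, the Killing field $x\mapsto xv$ has normal component $\langle v,\gamma\rangle$, which is a linear function on $S^2$. Since $\operatorname{tr}a=2$, linear functions are also annihilated by $a^{ij}\bar\nabla_i\bar\nabla_j+2$. Hence $b=0$, proving (8).

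By (7), equation (8) is uniformly parabolic. This requires no bound on the principal curvatures.

### Step 4. Regularity

Write $\omega(t)=\operatorname{osc}\Theta(\cdot,t)$.

**Claim.** *If $\omega\le B$ on $[t_1,T^*)$, then all spatial derivatives of $x$, $\nu$ and $\Theta$ of positive order are uniformly bounded there.*

Fix a small $\tau>0$. It suffices to estimate at points $(p,t_0)$ with $t_0\ge t_1+\tau$. Shifts do not affect the required bounds, so we may assume $\Theta(p,t_0)=\pi/2$.

By the maximum principle for (8), at each earlier time $t$ the function $\Theta(\cdot,t)$ takes the value $\frac\pi2e^{2(t-t_0)}$ somewhere. Hence $|\Theta|\le\pi/2+B$ for $t_0-\tau\le t\le t_0$.

Put $\mu=(\pi/2-\delta_0)/4$. By Krylov–Safonov, $|\Theta-\pi/2|\le2\mu$ on a cylinder $B_r(p)\times[t_0-r^2,t_0]$ of uniform size. Since $\theta_j=(\Theta\pm\delta)/2$, on this cylinder
$$\mu\le\theta_j\le\pi/2-\mu.$$
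So there $x$ is a uniformly convex immersion with bounded curvature, and its metric is uniformly equivalent to the round one.

Take gnomonic coordinates centred at $x(p,t_0)$, with $\nu(p,t_0)$ pointing down. Over a small disc of uniform size, the surface at time $t_0$ is a graph $u$ with $|u|+|Du|\le\frac12$ and with Gauss image in $B_{r/2}(p)$.

Follow this graph backwards in time. As long as $|u|+|Du|\le1$ and its Gauss image stays in $B_r(p)$, we have $|D^2u|+|u_t|\le C$. By interpolation, $u$ changes in $C^1$ by at most $C|t-t_0|^{1/2}$. The Gauss map is a smooth function of $(\xi,u,Du)$, so both conditions persist for a uniform time.

On the resulting cylinder, $C^{-1}I\le D^2u\le CI$ and
$$u_t=\beta\operatorname{tr}\arctan(S\,D^2u\,S).$$
Here the scalar $\beta>0$ and the symmetric matrix $S>0$ depend smoothly on $(\xi,u,Du)$. Since $\arctan$ is concave on $(0,\infty)$, the right side is concave on positive definite $D^2u$. Evans–Krylov bounds all derivatives of $u$. Since $d\gamma$ is uniformly invertible, the claim follows.

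Now suppose $T^*<\infty$. Then (8) bounds $\Theta$, so the claim applies. The flow converges smoothly, as $t\to T^*$, to a front with $\delta\le\delta_0$, and Step 3 continues it. Hence $T^*=\infty$.

### Step 5. The oscillation stays bounded

Let $\mathcal E(t)=\int_{S^2}|\bar\nabla\Theta|^2$. On the round sphere,
$$\int|\bar\nabla^2\Theta|^2\le\int(\bar\Delta\Theta)^2,\qquad\int(\bar\Delta\Theta)^2\ge2\mathcal E.$$
By (7) and (8), for large $t$,
$$\mathcal E'\le-2(1-Ce^{-2t})\int(\bar\Delta\Theta)^2+4\mathcal E\le4Ce^{-2t}\mathcal E.$$
So $\mathcal E$ is bounded.

Subtract a multiple of $e^{2t}$ from $\Theta$ so that it has a zero at a given time $t$. The maximum principle and Krylov–Safonov then give
$$[\Theta(\cdot,t+1)]_{C^\alpha}\le C\omega(t).$$
Interpolation and the Poincaré inequality give, for every $\eta>0$,
$$\omega\le\eta[\Theta]_{C^\alpha}+C_\eta\mathcal E^{1/2}.$$
Taking $\eta$ small, we get $\omega(t+1)\le\frac12\omega(t)+C$. So $\omega$ is bounded, and the estimates of Step 4 are uniform on $[t_1,\infty)$.

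### Step 6. Parts 3 and 4

On the convex pieces of Step 4, the trace-free second fundamental form $\mathring h$ is $O(e^{-2t})$, by (7). Interpolation gives $\nabla\mathring h=O(e^{-t})$. The Codazzi equation $\nabla H=2\operatorname{div}\mathring h$ then gives $\nabla h=O(e^{-t})$. Interpolating once more,
$$|\bar\nabla\Theta|\le Ce^{-t},\qquad|\bar\nabla^2\Theta|\le Ce^{-t/2}.$$

Fix $p_0\in S^2$. Put $s(t)=\frac12\Theta(p_0,t)$ and $y_t=x_t^{s(t)}$. The angles of $y_t$ are $O(e^{-t})$, so $y_t$ is an immersion for large $t$. By (8), its normal velocity $V=s'-\Theta$ satisfies
$$|V|+|\bar\nabla V|\le Ce^{-t/2}.$$

A normal motion with velocity $V$ changes $\gamma$ at the rate $-\bar y\,\nabla V$. So the tangential velocity needed to keep $\gamma$ fixed is also $O(e^{-t/2})$.

Therefore $y_t$ converges exponentially in $C^0$, and by interpolation in every $C^k$. The limit is a totally geodesic isometric immersion of the round sphere, that is, a great sphere. This proves part 4.

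Finally, suppose $T=\infty$. Then $|\Theta|<\pi$ for all time. So $\Theta(\cdot,t)$ has a zero for every $t$, since otherwise (8) would make $\min|\Theta|$ grow exponentially. Hence $|s(t)|\le\omega(t)\le Ce^{-t}$, and $x_t$ has the same limit as $y_t$. This proves part 3. ∎
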